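# Information geometry of planar Ising models: exact laws for the critical curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci scalar of the Fisher metric of the 2d Ising model has been observed numerically to diverge at the phase transition. We determine this divergence analytically in two settings. We first take finitely many couplings and prove that the curvature diverges at every critical point of every doubly periodic planar ferromagnet, under a mild condition on which couplings are varied. For two couplings it grows as $1/(|\theta|\ln|\theta|^{-1})$ at distance $|\theta|$ from criticality, and is positive on the disordered side and negative on the ordered side. For the square lattice we obtain the amplitude in closed form. We then give each bond of a square torus with $N=L^2$ sites its own coupling. The critical curvature of this manifold was recently conjectured to grow as $N^{10/9}$. We disprove this conjecture: the curvature is $-AN\ln L+O(N)$, with an explicit $A>0$ at every point of the anisotropic critical line. The estimate is uniform in the temperature, and shows that the curvature per site follows the specific heat.

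## 1 Introduction

The Fisher metric turns a family of physical theories into a Riemannian manifold, and a basic question is which physics its curvature retains [2]. The best-supported answer concerns phase transitions. In many models the Ricci scalar diverges at a critical point, and scaling arguments relate it to the correlation volume [3, 4].

Erdmenger, Grosvenor and Jefferson [1] examined this question for the square-lattice Ising model in zero field, taking the horizontal and vertical couplings as coordinates. Evaluating the Ricci scalar numerically, they found that it diverges along the critical line, with opposite signs on the two sides. They did not determine the rate. A related calculation for a kagome model, with temperature and field as coordinates, gives a divergence with exponent $-1$ [5].

Zhuravlev [6] has since enlarged the parameter space of [1] by letting all $2N$ couplings of a torus with $N=L^2$ sites vary independently. He conjectured that the critical curvature obeys $|R|\sim N^{d_R}$ with $d_R=(d\nu+2\eta)/(d\nu+\eta)$. The principal evidence is the 2d Ising model, where $d_R=10/9$ fits transfer-matrix and Monte Carlo data up to $L=24$.

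These findings leave two questions. Why does the curvature diverge, and does it do so beyond the square lattice? And does the enlarged manifold really carry a new critical exponent? We answer both.

Section 2 collects the information geometry that we need. In section 3 we prove the divergence for all doubly periodic planar ferromagnets, with any finite number $n\ge2$ of couplings that includes an admissible pair. The result is (3.2). We take the location of the critical surface from Cimasoni and Duminil-Copin [7]; see also Li [8]. Our main step is to show, by Ginibre's proof of the Griffiths inequalities [11], that this surface is curved at every point, and that no cancellation can then keep the Ricci scalar finite. For the model of [1] this gives the closed formula (3.9).

Section 4 treats the manifold of [6] and proves the law (4.1), which rules out the exponent $10/9$. We use the Grassmann representation of [12, 13]. The logarithmic specific heat is classical [14, 15], and scaling limits of energy correlations on the torus are known [16]. The curvature requires more, since it involves the inverse of the full covariance matrix and third cumulants at all distances. Its amplitude is nonzero because of the exact identity (4.13).

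Section 5 draws the lessons and lists what remains open. Appendix A contains the propagator estimates.

## 2 Information geometry

### 2.1 Exponential families

An Ising model with weight $\exp\sum_eK_e\sigma_e$, where $\sigma_e=\sigma_x\sigma_y$ for the edge $e=xy$, is an exponential family with canonical coordinates $K_e$. Let $\psi$ be $\ln Z$, or its limit per unit cell. The Fisher metric and third cumulant are

$$g_{ij}=\partial_i\partial_j\psi,\qquad T_{ijk}=\partial_i\partial_j\partial_k\psi .$$

We always use the metric connection, $\Gamma_{ij,k}=\frac12T_{ijk}$. Its Riemann tensor is $R_{ijkl}=\frac14g^{pq}(T_{ilp}T_{jkq}-T_{ikp}T_{jlq})$ [17], so

$$R=\tfrac14\left(|T|^2-|\operatorname{tr}T|^2\right),\qquad(\operatorname{tr}T)_k=g^{ij}T_{ijk}=\partial_k\ln\det g.\tag{2.1}$$

Norms are taken with respect to $g$. As in [1], spheres have $R>0$. We abbreviate $\int_k=\int_{[-\pi,\pi]^2}d^2k/(2\pi)^2$.

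### 2.2 A lower bound on the metric

On a finite graph without loops or multiple edges,

$$\operatorname{Var}\Big(\sum_ev_e\sigma_e\Big)\ge c_0\sum_ev_e^2,\tag{2.2}$$

where $c_0>0$ depends only on upper bounds for the degrees and couplings.

To see this, divide the edges into a bounded number of classes, so that two edges of one class neither meet nor are joined by an edge. Fix a class and condition on all spins other than its endpoints. The pairs of endpoints are then independent, and each of the four states of a pair has probability at least some $p_0>0$.

The pair $e=xy$ contributes $v_e\sigma_x\sigma_y$ to the sum, together with terms linear in $\sigma_x$ and $\sigma_y$. Its variance is at least $4p_0$ times the variance under the uniform measure, hence at least $4p_0v_e^2$. Total variance dominates mean conditional variance, and averaging over the classes gives (2.2).

The bound says that $\psi$ is strongly convex, so it survives the thermodynamic limit.

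## 3 Finitely many couplings: periodic planar ferromagnets

Let $\mathcal G$ be a locally finite, doubly periodic planar graph without loops or multiple edges, whose faces are bounded discs. Its quotient $\mathcal G_0$ is a finite graph on the torus, possibly with loops. Give each edge of $\mathcal G_0$ a coupling $K_e>0$. We use $n\ge2$ of these as coordinates and hold the others fixed.

A subgraph is *even* if all its degrees are even. Call two edges $e,f$ an *admissible pair* if each lies on a non-contractible simple cycle of $\mathcal G_0$, and $\{e,f\}$ is not an even subgraph with trivial homology class mod 2. The last condition excludes two parallel loops, as occur in layered models. We assume that the coordinates include an admissible pair. The two couplings of [1] form one.

Let $W_{00},W_{10},W_{01},W_{11}$ be the sums of $\prod_e\tanh K_e$ over the even subgraphs of $\mathcal G_0$ in the four homology classes. We use the following facts from [7].

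- The potential per cell is $|V(\mathcal G_0)|\ln2+\sum_e\ln\cosh K_e+\frac12\int_k\ln P(k)$. The Kac–Ward determinant $P$ is an even trigonometric polynomial in $k$, is polynomial in the $\tanh K_e$, and is positive for $k\ne0$.
- At the origin,
$$P(0)=(W_{10}+W_{01}+W_{11}-W_{00})^2.\tag{3.1}$$
The bracket is positive in the ordered phase, negative in the disordered phase, and zero at criticality.
- The spectral curve $P=0$ is a Harnack curve. The only singularities of such curves are isolated real nodes [9, 10]. Hence at criticality the Hessian of $P$ at $k=0$ is positive definite.

We shall prove the following.

*The Ricci scalar is analytic off the critical surface. Along every line that crosses this surface transversally, $|R|\to\infty$ from both sides. More precisely,*

$$R\sim\begin{cases}H/(2\theta\ell),&H\ne0,\\ H'/(2\theta\ell^2),&H=0,\ H'\ne0,\\ \frac34|S|^2\,\ell,&H=H'=0,\end{cases}\qquad\ell=\ln\frac1{|\theta|}.\tag{3.2}$$

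*Here $\theta$ is a smooth defining function of the critical surface, positive in the ordered phase. The constants $H,H',|S|$ are defined in section 3.3, and $|S|\neq0$ always. If $n=2$, then $H<0$.*

### 3.1 The critical surface is curved

We first write the criticality condition in terms of a finite ferromagnet. Add two spins $\tau_1,\tau_2$ to those on $\mathcal G_0$. For $e=xy$, put

$$\eta_e=\sigma_x\sigma_y\,\tau_1^{n_1(e)}\tau_2^{n_2(e)},$$

where $n_1,n_2$ count the crossings of $e$ with the two cuts of the torus. With $X=\tau_1+\tau_2+\tau_1\tau_2$, define

$$D(K)=\sum_{\sigma,\tau}(X-1)\,e^{\sum_eK_e\eta_e}=\hat Z\,(\langle X\rangle-1),$$

where $\hat Z$ and $\langle\cdot\rangle$ refer to the enlarged system. The high-temperature expansion shows that $D$ is the bracket in (3.1) times $2^{|V(\mathcal G_0)|+2}\prod_e\cosh K_e$.

Criticality therefore means $\langle X\rangle=1$. At a critical point,

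$$\partial_eD=\hat Z\operatorname{Cov}(X,\eta_e),\qquad\partial_e\partial_fD=\hat Z\operatorname{Cov}(X,\eta_e\eta_f),\qquad\partial_e^2D=0.\tag{3.3}$$

We claim that the covariances in (3.3) are strictly positive for an admissible pair. Let $\chi,\eta$ be products of spins. Take two copies $s,s'$ of the system and substitute $s'=s\zeta$, following [11]:

$$\hat Z^2\operatorname{Cov}(\chi,\eta)=\sum_\zeta\big(1-\eta(\zeta)\big)\sum_s\chi(s)\eta(s)\exp\sum_uK_u\big(1+\eta_u(\zeta)\big)\eta_u(s).$$

Expanding the exponential shows that every term of the outer sum is nonnegative. A term is positive if $\eta(\zeta)=-1$ and $\chi\eta$ is a product of variables $\eta_u$ with $\eta_u(\zeta)=1$.

Choose a non-contractible simple cycle $\mathcal C$ through $e$. Its class is nontrivial mod 2, so $\chi=\prod_{u\in\mathcal C}\eta_u$ is one of the three terms of $X$. No nonempty product of the $\eta_u$ on $\mathcal C$ is identically 1. Their values can thus be prescribed independently.

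Suppose that $\eta$ is the product of the $\eta_u$ over a nonempty subset of $\mathcal C$. Choose $\zeta$ to make one edge of that subset negative and the rest of $\mathcal C$ positive. This gives a positive term. It settles $\eta=\eta_e$. It also settles $\eta=\eta_e\eta_f$ whenever $\eta_f$ is a product of variables on $\mathcal C$, because admissibility gives $\eta_e\eta_f\ne1$.

In the remaining case $\eta_f$ is independent of the variables on $\mathcal C$. We then make $e$ negative and the rest of $\mathcal C\cup\{f\}$ positive. This proves the claim.

Thus $\partial_eD$, $\partial_fD$ and $\partial_e\partial_fD$ are all positive. The critical surface is smooth, and its tangent vector $v=(\partial_fD)\partial_e-(\partial_eD)\partial_f$ satisfies

$$\operatorname{Hess}D\,(v,v)=-2\,\partial_eD\;\partial_fD\;\partial_e\partial_fD<0.\tag{3.4}$$

### 3.2 The singular part of the potential

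We need the familiar logarithmic singularity in a form that can be differentiated in every direction. Write $P_0=P(0)$ and work near a critical point. By the Morse lemma with parameters, there are coordinates $p$ near $k=0$, analytic in $(k,K)$, in which $P=P_0+|p|^2$.

The complement of a small disc $|p|^2\le s_0$ contributes a smooth function of $K$ to $\psi$. The disc contributes

$$\int_0^{s_0}j(s)\ln(P_0+s)\,ds .$$

Here $j$ is a positive multiple of the angular average of the Jacobian, and is analytic in $(s,K)$.

Integrate by parts with $\Phi(s)=\int_{-P_0}^sj$. Since $\Phi(s)/(P_0+s)$ is analytic, the only non-smooth term is $-\Phi(0)\ln P_0$. Both $\Phi(0)/P_0$ and $P_0/D^2$ are smooth and positive. For a suitable smooth positive multiple $\theta$ of $D$, we therefore have

$$\psi=\varphi(\theta)+\psi_0,\qquad\varphi(\theta)=-\tfrac12\theta^2\ln|\theta|+\tfrac34\theta^2,\tag{3.5}$$

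with $\psi_0$ smooth. The normalization gives $\varphi'=\theta(\ell+1)$, $\varphi''=\ell$ and $\varphi'''=-1/\theta$.

### 3.3 The curvature

Let $w_i=\partial_i\theta$ and $S_{ij}=\partial_i\partial_j\theta$. Differentiating (3.5) gives

$$g_{ij}=\ell\,w_iw_j+\gamma_{ij},\qquad T_{ijk}=-\frac{w_iw_jw_k}{\theta}+\ell\,(w_iS_{jk}+w_jS_{ik}+w_kS_{ij})+U_{ijk},$$

where $\gamma=\partial^2\psi_0+\varphi'\partial^2\theta$ and $U=\partial^3\psi_0+\varphi'\partial^3\theta$. Along a transversal line, $\gamma$ and $U$ differ from their critical values by $O(|\theta|\ell)$.

On $\ker w$ the metric equals $\gamma$, and is at least $c_0$ by (2.2). Choose an orthonormal frame of $\ker w$, with indices $a,b,c$. Complete it by the vector $\nu$, with index 0, that is $g$-orthogonal to $\ker w$ and has $w(\nu)=1$.

This vector is also $\gamma$-orthogonal to $\ker w$. The frame can therefore be taken to depend smoothly on $(\gamma,w)$, and it converges at the rate $O(|\theta|\ell)$. We have $\lambda:=g(\nu,\nu)=\ell+O(1)$ and

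$$T_{000}=-\theta^{-1}+O(\ell),\quad T_{00a}=O(\ell),\quad T_{0ab}=\ell S_{ab}+U_{0ab},\quad T_{abc}=O(1).$$

Summing over repeated indices, define

$$H=S_{aa},\qquad H'=U_{0aa},\qquad|S|^2=S_{ab}S_{ab}.$$

Their values at the critical point are the constants in (3.2). The two terms of (2.1) are

$$\begin{aligned}|T|^2&=\frac{T_{000}^2}{\lambda^3}+\frac{3T_{0ab}T_{0ab}}\lambda+O(1),\\ |\operatorname{tr}T|^2&=\frac1\lambda\Big(\frac{T_{000}}\lambda+T_{0aa}\Big)^2+O(1).\end{aligned}$$

The terms in $T_{000}^2$ cancel exactly, leaving

$$R=\frac{H\ell+H'}{2\theta\lambda^2}+\frac\ell4\big(3|S|^2-H^2\big)+O(1).\tag{3.6}$$

This gives the first two cases of (3.2). If both $H$ and $H'$ vanish at the critical point, they are $O(|\theta|\ell)$ nearby. The first term of (3.6) is then bounded, and the third case follows.

On the tangent space of the critical surface, $S$ is a positive multiple of $\operatorname{Hess}D$. Hence (3.4) gives $|S|\ne0$. For $n=2$ the tangent space is a line, and (3.4) gives $H<0$.

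Finally, off the critical surface $P>0$ for all $k$. There $\psi$ is analytic and $g\ge c_0$, so $R$ is analytic. This completes the proof.

### 3.4 Simple example: the square lattice

For the model of [1], let $K_1,K_2$ be the horizontal and vertical couplings, and put $s_i=\sinh2K_i$ and $m=\ln(s_1s_2)$. Parametrize the critical line $m=0$ by $s_1=\tan\vartheta$, $s_2=\cot\vartheta$. Its tangent vector satisfies

$$v=\Big(\frac1{2\cos\vartheta},-\frac1{2\sin\vartheta}\Big),\qquad\operatorname{Hess}m\,(v,v)=-\frac1{\sin^2\vartheta\cos^2\vartheta}.$$

Onsager's potential [14] is $\ln2+\frac12\int_k\ln(\cosh2K_1\cosh2K_2-s_1\cos k_1-s_2\cos k_2)$. On the critical line it gives $\partial_i\psi=\coth2K_i\int_k\omega_i$, where

$$\omega_i(k)=\frac{s_i(1-\cos k_i)}{s_1(1-\cos k_1)+s_2(1-\cos k_2)},\qquad\int_k\omega_i=\frac2\pi\arctan s_i.\tag{3.7}$$

Thus $\partial_1\psi=2\vartheta/(\pi\sin\vartheta)$ and $\partial_2\psi=(\pi-2\vartheta)/(\pi\cos\vartheta)$. The gradients of $\psi$ and $\psi_0$ agree on the line, so

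$$\gamma(v,v)=v\cdot\frac{d}{d\vartheta}\nabla\psi=\frac{\sin2\vartheta-\vartheta\cos^2\vartheta-(\frac\pi2-\vartheta)\sin^2\vartheta}{\pi\sin^2\vartheta\cos^2\vartheta}.\tag{3.8}$$

To leading order, $H/(2\theta\ell)$ is unchanged when $\theta$ is replaced by $m$. We conclude that

$$R\sim-\frac{\pi}{2\left[\sin2\vartheta-\vartheta\cos^2\vartheta-(\frac\pi2-\vartheta)\sin^2\vartheta\right]}\;\frac1{m\ln(1/|m|)}.\tag{3.9}$$

At the isotropic point the prefactor is $-2\pi/(4-\pi)$. This explains the opposite signs seen in figure 1 of [1]. Since $R$ is analytic and unbounded in each phase, it also follows that the apparently flat parts of that figure contain no open set on which $R=0$.

## 4 One coupling per bond: the Ising torus

We now take the square lattice on an $L\times L$ torus, with $N=L^2$. The coordinates are the $2N$ couplings $K_e$, where $e=(x,i)$ joins $x$ to $x+\hat\imath$. The metric is $C_{ef}=\operatorname{Cov}(\sigma_e,\sigma_f)$, and we call its Ricci scalar $R_L$.

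Fix a point $(K_1^c,K_2^c)$ on the critical line. We evaluate $R_L$ at $K_{(x,i)}=K_i=(1+\epsilon)K_i^c$, and in this section we set

$$\delta=|\epsilon|+1/L,\qquad\ell=\ln(1+1/\delta).$$

Our result is the following.

*Uniformly for large $L$ and for $\epsilon$ in any compact subset of $(-1,\infty)$,*

$$R_L=-\frac{2\mu^2}\pi\,N\ell+O(N),\tag{4.1}$$

*where*

$$\mu=\sum_{i=1}^2\frac{\coth2K_i^c}{\sqrt{\sinh2K_i^c}}\int_k\omega_i(k)\,\big[\hat C^c(k)^{-1}\big]_{ii}\;\in(0,\infty).\tag{4.2}$$

Here $\omega_i$ is (3.7) at the critical point. The $2\times2$ matrix $\hat C^c$ is the Fourier transform of the critical bond covariance in infinite volume, which is given explicitly by (4.8) with the propagator $G^c$ defined below.

At $\epsilon=0$, (4.1) reads $R_L=-(2\mu^2/\pi)N\ln L+O(N)$. In particular $\ln|R_L|/\ln N\to1$, contrary to the conjecture of [6].

### 4.1 Free fermions

Put $t_e=\tanh K_e$, and introduce four Grassmann variables per site with action

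$$\tfrac12\xi A\xi=\sum_x\big(t_{x,1}\xi^1_x\xi^2_{x+\hat1}+t_{x,2}\xi^3_x\xi^4_{x+\hat2}+\xi^1_x\xi^2_x+\xi^3_x\xi^4_x+\xi^3_x\xi^1_x+\xi^4_x\xi^1_x+\xi^2_x\xi^3_x+\xi^4_x\xi^2_x\big).$$

For arbitrary couplings, $Z$ is the sum of four terms $Z_s=\pm2^{N-1}\prod_e\cosh K_e\operatorname{Pf}A_s$, one for each choice of periodic or antiperiodic boundary conditions [12, 13]. Each Pfaffian is the high-temperature sum with signs inserted, so $|Z_s|\le Z/2$.

At homogeneous couplings, write $t_i=\tanh K_i$, $a=1+t_1e^{ik_1}$ and $b=1+t_2e^{ik_2}$. The symbol of $A$ is

$$A(k)=\begin{pmatrix}0&a&-1&-1\\-\bar a&0&1&-1\\1&-1&0&b\\1&1&-\bar b&0\end{pmatrix},$$

and multiplication verifies that

$$A(k)^{-1}=\frac1P\begin{pmatrix}b-\bar b&b+\bar b-|b|^2a&2-a\bar b&2-ab\\|b|^2\bar a-b-\bar b&\bar b-b&\bar a\bar b-2&2-\bar ab\\\bar ab-2&2-ab&\bar a-a&a+\bar a-|a|^2b\\\bar a\bar b-2&a\bar b-2&|a|^2\bar b-a-\bar a&a-\bar a\end{pmatrix}.\tag{4.3}$$

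With $y_i=1-\cos k_i$, the determinant is

$$P=M^2+2t_1(1-t_2^2)y_1+2t_2(1-t_1^2)y_2,\qquad M=(1+t_1)(1+t_2)-2.\tag{4.4}$$

The mass $M$ has the sign of $\epsilon$, and $|M|\asymp|\epsilon|$. At $k=0$ the matrix in (4.3), without the factor $1/P$, is $M$ times

$$Y=\begin{pmatrix}0&-1-t_2&-1&-1\\1+t_2&0&1&-1\\1&-1&0&-1-t_1\\1&1&1+t_1&0\end{pmatrix}.$$

From now on $Y$ denotes its critical value, and $\partial_i$ is the derivative in the homogeneous coupling $K_i$. We also set

$$w_i=\partial_iM\big|_{\epsilon=0}=2(1-t_i^c),\qquad I=\frac{2\ell}{\pi w_1w_2}.$$

The doubly periodic sector has a zero mode at $\epsilon=0$, which we remove as follows. Add $zN^{-1}(\sum_x\xi^1_x)(\sum_x\xi^2_x)$ to its action, and call the result $Z^{(z)}$. The added term squares to zero, so $Z^{(z)}$ is affine in $z$. Hence, for arbitrary couplings,

$$Z^{(0)}=2Z^{(z)}-Z^{(2z)}.$$

We choose $z=\pm1/L$ with $z\epsilon\ge0$, and hold $z$ fixed when differentiating. At homogeneous couplings the only effect is to replace $a$ by $a+z$ or $a+2z$ in the block $k=0$.

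We have now written $Z=\sum_\alpha Z_\alpha$ as a sum of five nonsingular Gaussian integrals. Let $G^\alpha(x)$ be their inverse kernels. The weights $p_\alpha=Z_\alpha/Z$ sum to one but may be negative. Let $G^c(x)=\int_ke^{ikx}A(k)^{-1}$ at $\epsilon=0$.

Appendix A proves that $p_\alpha=O(1)$. It also shows that, for $|x_1|,|x_2|\le L/2+1$ and $r=1+|x|$,

$$G^\alpha,\,G^c=O(r^{-1}),\qquad G^\alpha-G^{\alpha'}=O(L^{-1}),\tag{4.5}$$

$$G^\alpha-G^c=O(\ell^{-1}r^{-3/4}),\tag{4.6}$$

$$\partial_iG^\alpha=Iw_iY+O(\ln(1+r)).\tag{4.7}$$

### 4.2 Cumulants

Let $e^-,e^+$ be the two Grassmann indices multiplied by $t_e$, in the order in which they appear in the action. Writing $G=G^\alpha$, the first two derivatives of $\ln|Z_\alpha|$ in the bond couplings are

$$\begin{aligned}\kappa_e&=t_e+(1-t_e^2)G_{e^+e^-},\\ \kappa_{ef}&=(1-t_e^2)(1-t_f^2)\big(G_{e^-f^+}G_{e^+f^-}-G_{e^-f^-}G_{e^+f^+}\big)+\delta_{ef}(1-t_e^2)(1-2t_eG_{e^+e^-}).\end{aligned}\tag{4.8}$$

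Let $r_{ef}$ be one plus the periodic lattice distance between the base points of $e$ and $f$. The third derivative $\kappa_{efu}$ consists of triangles of propagators and of contact terms. By (4.5),

$$\kappa_{ef}=O(r_{ef}^{-2}),\qquad\kappa_{efu}=O\big((r_{ef}r_{fu}r_{ue})^{-1}\big),\qquad\Delta_e^\alpha:=\kappa_e^\alpha-\langle\sigma_e\rangle=O(L^{-1}).$$

The moments of the Ising model are $p$-weighted sums of the moments of the five sectors. Therefore

$$\begin{aligned}C_{ef}&=\sum_\alpha p_\alpha\,(\kappa_{ef}+\Delta_e\Delta_f),\\ T_{efu}&=\sum_\alpha p_\alpha\,(\kappa_{efu}+\Delta_e\kappa_{fu}+\Delta_f\kappa_{eu}+\Delta_u\kappa_{ef}+\Delta_e\Delta_f\Delta_u).\end{aligned}$$

For fixed $e$, the square of each term of $T_{efu}$ has a bounded sum over $f,u$. For the first term, use $\sum_ur_{fu}^{-2}r_{ue}^{-2}=O(r_{ef}^{-2}\ln(1+r_{ef}))$. The next three give $O(NL^{-2})$, and the last gives $O(N^2L^{-6})$. By (2.2),

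$$|T|^2\le c_0^{-3}\sum_{e,f,u}T_{efu}^2=O(N).\tag{4.9}$$

Any faster growth of $R_L$ must thus come from $\operatorname{tr}T=d\ln\det C$.

Let $C^c_{ef}$ be the second line of (4.8) at $\epsilon=0$ with $G=G^c$. Then (4.5) and (4.6) give

$$C_{ef},\,C^c_{ef}=O(r_{ef}^{-2}),\qquad C_{ef}-C^c_{ef}=O(\ell^{-1}r_{ef}^{-7/4}).\tag{4.10}$$

In particular, $C^c$ is the infinite-volume critical covariance.

We next differentiate in $K_i$. The derivatives $\partial_ip_\alpha=Np_\alpha\Delta^\alpha_{(0,i)}$ are $O(L)$ and sum to zero, so they multiply only differences between sectors. Also, $(1-t_e^2)Y_{e^+e^-}=w_j$ at criticality for a bond of type $j$. Applying (4.7) to $\langle\sigma_e\rangle=\sum_\alpha p_\alpha\kappa^\alpha_e$, we find

$$g_{ij}:=N^{-1}\partial_i\partial_j\ln Z=Iw_iw_j+O(1),\qquad\partial_i\Delta_e^\alpha=O(1).\tag{4.11}$$

At the isotropic critical point this gives $\sum_{ij}g_{ij}=(8/\pi)\ln L+O(1)$, in agreement with [15].

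Similarly, $\kappa_{ef}$ differs between sectors by $O(1/(Lr_{ef}))$. Hence $\partial_iC_{ef}=\sum_\alpha p_\alpha\partial_i\kappa^\alpha_{ef}+O(r_{ef}^{-1})$. Inserting (4.6) and (4.7) gives

$$\partial_iC_{ef}=Iw_iB_{ef}+O(r_{ef}^{-3/4}),\tag{4.12}$$

where $B$ is the derivative of $\kappa_{ef}$ with respect to $G$, taken at $G^c$ in the direction $Y$.

### 4.3 The coefficient of the logarithm

All quantities in this subsection are evaluated at criticality. By definition,

$$B_{ef}=(1-t_e^2)(1-t_f^2)Q_{ef}-2\delta_{ef}\,t_e(1-t_e^2)Y_{e^+e^-},$$

$$Q_{ef}=Y_{e^-f^+}G^c_{e^+f^-}+Y_{e^+f^-}G^c_{e^-f^+}-Y_{e^-f^-}G^c_{e^+f^+}-Y_{e^+f^+}G^c_{e^-f^-}.$$

Since $Y$ does not depend on position, we can read off the Fourier transform of $Q$ from (4.3). For a horizontal and a vertical bond,

$$\begin{aligned}P\hat Q_{12}&=(2-a\bar b)+e^{-ik_2}(2-ab)+e^{ik_1}(2-\bar a\bar b)+e^{i(k_1-k_2)}(2-\bar ab)\\&=-M(1+e^{ik_1})(1+e^{-ik_2})=0.\end{aligned}$$

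For two vertical bonds, the critical relation $t_2(1+t_1)=1-t_1$ gives

$$\begin{aligned}P\hat Q_{22}&=2(1+t_1)\operatorname{Re}\big[e^{-ik_2}(a+\bar a-|a|^2b)\big]\\&=2(1+t_1)\big[2t_1t_2y_1-(1-t_1^2)y_2\big].\end{aligned}$$

The last two terms of $P$ in (4.4) are $P\omega_1$ and $P\omega_2$. Using $\omega_1+\omega_2=1$, we obtain

$$\hat B_{22}=w_2\Big[2t_2\omega_1-\frac{1-t_2^2}{t_2}\omega_2-2t_2\Big]=-2w_2\coth(2K_2^c)\,\omega_2 .$$

The horizontal entry follows by exchanging the directions, and $\hat B_{21}=0$ by the symmetry of $B$. Altogether,

$$\hat B(k)=-2\begin{pmatrix}w_1\coth(2K_1^c)\,\omega_1(k)&0\\0&w_2\coth(2K_2^c)\,\omega_2(k)\end{pmatrix}.\tag{4.13}$$

This matrix is negative semidefinite and nonzero at every $k\ne0$. Different momenta therefore cannot cancel in $\operatorname{tr}(C^{-1}B)$.

### 4.4 The curvature

To insert (4.12) into $\partial_i\ln\det C=\operatorname{tr}(C^{-1}\partial_iC)$, we need some decay of $C^{-1}$. Let $\Pi$ project onto the bonds based in a strip of $\lfloor L/2\rfloor$ consecutive rows or columns. Since $[\Pi,C^{-1}]=-C^{-1}[\Pi,C]C^{-1}$, the Hilbert–Schmidt norms obey

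$$\|[\Pi,C^{-1}]\|^2\le c_0^{-4}\,\|[\Pi,C]\|^2 .$$

Two bonds are separated by exactly $2(r_{ef}-1)$ of the $2L$ strips. Summing over the strips, and using (2.2) and (4.10), gives $\sum_{e,f}r_{ef}(C^{-1})_{ef}^2=O(N)$. By Cauchy–Schwarz,

$$\sum_{e,f}|(C^{-1})_{ef}|\,r_{ef}^{-3/4}\le O(\sqrt N)\Big(\sum_{e,f}r_{ef}^{-5/2}\Big)^{1/2}=O(N).$$

The error term in (4.12) thus contributes $O(N)$ to the trace.

For the main term, regard discrete Fourier transforms as step functions on cells of side $2\pi/L$. Restricting a kernel of size $O(r^{-2})$ to the torus changes its transform by $O(\sqrt{\ln L}/L)$ in the $L^2$ norm. Indeed, by Parseval's identity, removing the tail costs $O(1/L)$, and moving the momentum within its cell costs $O\big((\sum_xr^{-4}(r/L)^2)^{1/2}\big)$.

This applies to $C^c$, and also to $B$, whose decay is checked in appendix A. Together with (4.10), it shows that $\hat C-\hat C^c=O(1/\ell)$ in $L^2$. Letting $L\to\infty$ at $\epsilon=0$ gives $\hat C^c\ge c_0$ almost everywhere. Inversion is Lipschitz on matrices bounded below by $c_0$, so

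$$N^{-1}\operatorname{tr}(C^{-1}B)=\int_k\operatorname{tr}\big[(\hat C^c)^{-1}\hat B\big]+O(1/\ell)=-2\sqrt{w_1w_2}\,\mu+O(1/\ell).$$

The last step uses (4.13) and $w_2/w_1=\sinh2K_1^c$. The matrix $\hat C^c$ is finite and at least $c_0$ almost everywhere, which proves $0<\mu<\infty$. We have obtained

$$q_i:=N^{-1}\partial_i\ln\det C=-2\sqrt{w_1w_2}\,\mu\,Iw_i+O(1).$$

The covector $\operatorname{tr}T$ is translation invariant, with component $q_i$ on each bond of type $i$. On such vectors $C$ acts as the $2\times2$ matrix $g$ of (4.11). Hence $|\operatorname{tr}T|^2=N\,q^{\mathsf T}g^{-1}q$.

Choose a fixed vector $v$ with $w\cdot v=-2\sqrt{w_1w_2}\,\mu$. Then $q=gv+O(1)$. Since $g\ge c_0$,

$$q^{\mathsf T}g^{-1}q=v^{\mathsf T}gv+O(1)=4w_1w_2\mu^2I+O(1)=\frac{8\mu^2}\pi\,\ell+O(1).$$

Substituting this and (4.9) into (2.1) proves (4.1).

## 5 Discussion

We draw three lessons from these calculations.

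1. *With finitely many couplings, the bending of the critical surface forces the divergence.*

   The most singular terms of the Ricci scalar cancel. What remains is controlled by the second fundamental form of the critical surface, which the Griffiths inequality keeps nonzero. On the square lattice, (3.9) grows as $\xi/\ln\xi$ in the correlation length $\xi$. The zero-field curvature is therefore much smaller than the correlation volume $\xi^2$.

2. *With one coupling per bond, the Ising curvature measures the specific heat.*

   By (4.1) and (4.11), $R_L/N$ is a negative multiple of the specific heat, up to a bounded term. The anomalous dimension $\eta$ plays no role. Our result contradicts the extrapolation made in [6], but says nothing against its finite-size data. A quantity $N(A\ln L+A')$ has local exponent $1+1/[2(\ln L+A'/A)]$, which is easily taken for a constant slightly above one.

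3. *The curvature depends on which couplings are allowed to vary.*

   Slightly above the critical temperature, a large square lattice has positive curvature in the two-parameter family of [1] and negative curvature in the family of [6]. The sign of $R$ alone therefore cannot characterize the interactions of a given theory.

Two questions remain open.

**Three or more couplings.** We have proved divergence for every $n\ge2$, but have fixed the rate and sign only for $n=2$. We do not know whether $H<0$ always holds, or whether the two slower cases of (3.2) occur.

**Other universality classes.** Suppose that the trace term in (2.1) dominates, with nonzero amplitude, in a model with specific-heat exponent $\alpha>0$. The mechanism of section 4 would then give $d_R=1+\alpha/(d\nu)$. For the three-state Potts model this is $6/5$. The effective exponents reported in [6] for that model oscillate around $1.20$, whereas the formula proposed there gives $33/29$. We offer this only as a conjecture, since our proof relies on free fermions.

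## A Estimates for the five fermionic sectors

We use dyadic decomposition and Poisson summation, as is standard for lattice fermions. Put $\rho=|k|+|\epsilon|$. By (4.4), $P\asymp\rho^2$. The numerator in (4.3) is smooth and vanishes at $k=0$, $\epsilon=0$. Hence $\partial_k^jA^{-1}=O(\rho^{-1-j})$.

The momentum $k=0$ occurs only in the two modified sectors. There its block has Pfaffian $M+z(1+t_2)$ or $M+2z(1+t_2)$, of modulus comparable to $\delta$, so its inverse is $O(1/\delta)$. It contributes $O(1/(N\delta))=O(1/L)$ to $G^\alpha$, and $O(1/(N\delta^2))=O(1)$ to $\partial_iG^\alpha$.

### A.1 Propagators

Use a smooth partition of unity to split the Brillouin zone into a region $|k|\lesssim1/L$ and shells $|k|\asymp\Lambda$, with $\Lambda$ dyadic and $1/L\lesssim\Lambda\lesssim1$. The first region contributes $O(1/L)$ both to the momentum sum and to the corresponding integral.

Three integrations by parts bound the integral over a shell by

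$$|G_\Lambda(x)|\lesssim\Lambda\,(1+\Lambda|x|)^{-3}.$$

By Poisson summation, the momentum sum over that shell is $\sum_{n\in\mathbb Z^2}\pm G_\Lambda(x+nL)$, with a plus sign at $n=0$. The terms with $n\ne0$ total $O(\Lambda(\Lambda L)^{-3})$. Summing over the shells gives

$$G^\alpha(x)=\int_ke^{ikx}A(k)^{-1}+O(1/L),$$

and shows that the integral is $O(1/r)$. This proves (4.5). The same decomposition, applied to $\partial_k^j\omega_i=O(|k|^{-j})$, gives $B_{ef}=O(r_{ef}^{-2})$.

By the resolvent identity, $A(k)^{-1}$ differs from its critical value by $O(|\epsilon|/(\rho|k|))$. The integral of this bound is $O(\delta\ell)$. Consequently

$$|G^\alpha-G^c|\lesssim\min(\delta\ell,r^{-1})\le(\delta\ell)^{1/4}r^{-3/4}\lesssim\ell^{-1}r^{-3/4},$$

which is (4.6).

The derivative $\partial_i$ of the numerator in (4.3) is $w_iY+O(\rho)$, and $\partial_iP=O(|\epsilon|+|k|^2)$. Therefore

$$\partial_iA^{-1}=\frac{w_iY}P+O\Big(\frac1\rho+\frac{|\epsilon|}{\rho^3}\Big).$$

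The error has a bounded average over the nonzero momenta. For the main term, (4.4) gives

$$\frac1P=\frac1{M^2+\frac14w_2^2k_1^2+\frac14w_1^2k_2^2}+O(\rho^{-1}).$$

Replacing the momentum sum by an integral over $|k|\ge1/L$ costs $O(N^{-1}\sum_{k\ne0}L^{-1}|k|^{-3})=O(1)$. Evaluating that integral yields $N^{-1}\sum_{k\ne0}P^{-1}=I+O(1)$. Finally,

$$N^{-1}\sum_{k\ne0}\frac{|e^{ikx}-1|}P\lesssim N^{-1}\sum_{k\ne0}\frac{\min(1,|k||x|)}{|k|^2}\lesssim\ln(1+r).$$

This proves (4.7).

### A.2 Weights

The three unmodified sectors have $|p_\alpha|\le\frac12$. Since $|Z^{(0)}|\le Z/2$, at least one of them has $|p_\alpha|\ge\frac16$.

If $|\epsilon|\ge1/L$, the ratio $Z^{(z)}/Z^{(0)}=1+z(1+t_2)/M$ is bounded, and so is the ratio with $2z$. All five weights are then bounded.

If $|\epsilon|<1/L$, move $\epsilon$ to the value $z$, keeping $z$ fixed. Along this interval, (4.5) and (4.8) give

$$\partial_\epsilon\ln|Z_\alpha/Z_{\alpha'}|=\sum_eK_e^c\,(\kappa_e^\alpha-\kappa_e^{\alpha'})=O(L).$$

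The interval has length at most $1/L$, so each ratio changes by a bounded factor. Choose $\alpha'$ to be an unmodified sector with $|p_{\alpha'}|\ge\frac16$ at $\epsilon=z$. At the original point we then have $|Z_\alpha|\lesssim|Z_{\alpha'}|\le Z/2$. Thus $p_\alpha=O(1)$ in all cases.
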